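\documentclass{appolb}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\Tr{{\rm Tr}}
\def\artanh{{\rm artanh}\,}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}

\begin{document}

\title{Exact limits on the sensitivity of tau-pair spin effects to magnetic and electric dipole moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spin effects in $\tau$-pair production respond to the dipole moments of the $\tau$ lepton. We determine how much sensitivity they can provide. The decays of two spin-1/2 particles are shown to deliver at most $2/3$ of the quantum Fisher information of the spin state, and at most $1/3$ if both particles are unpolarized. Both constants are sharp. The $\gamma\gamma\to\tau^-\tau^+$ amplitudes are given for any photon polarizations and to all orders in the dipole moments. Linearly polarized photons attain the value $1/3$ at every energy and angle. For unpolarized photons the optimal spin information is a one-dimensional integral. At high energy the information per unit luminosity on either moment tends to an exactly calculated constant, $0.256\,\pi\alpha^2/m_\tau^2$. The corresponding constant is found for $q\bar q\to Z\to\tau^-\tau^+$. For this process we also construct two observables, built from pion momenta alone, which retain about a quarter of the optimal information on the weak dipole moments.
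\end{abstract}

\section{Introduction}
\label{sec:intro}

The LHC experiments now measure $\gamma\gamma\to\tau^-\tau^+$ production precisely enough to constrain the electromagnetic moments of the $\tau$ lepton~\cite{ATLAS,CMS}. The best direct limits on the weak moments still come from LEP~\cite{ALEPH}. In both cases the $\tau$ spins carry information on New Physics which the cross section does not contain.

The spin-correlation matrices of the $\gamma\gamma\to\tau\tau$ and $q\bar q\to\tau\tau$ processes with dipole moments were calculated in Refs.~\cite{Banerjee,KRWgg,KRWqq} and implemented in {\tt TauSpinner}. The review~\cite{Korchin} concludes, from simulated energy fractions and acoplanarity angles, that spin effects can improve the sensitivity. It leaves open how large the improvement can be, and which observables achieve it.

Several parts of this question have been studied. Transverse polarizations and transverse-longitudinal correlations are known to be enhanced by the Lorentz factor of the $\tau$ lepton~\cite{Bernabeu,LoChiatto,KorchinWas,Du}. The Fisher information on the weak electric moment at a $Z$ factory was computed numerically in Ref.~\cite{Du}. For photon fusion, optimal observables were studied in Ref.~\cite{Bhide} and polarized photons in Refs.~\cite{Shao,Guo}. Ai {\it et al.}~\cite{Ai} compared $\tau\to\pi\nu$ decays with the quantum limit of precision. They found that this limit can be approached in small regions of the decay phase space, and noted that the full sample falls short of it.

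In this article we obtain the sharp value of this shortfall, for any production process and any decay channels. We then calculate the optimal sensitivity analytically for both processes of Ref.~\cite{Korchin}. Finally, we show that much of it survives at the $Z$ peak without reconstruction of the neutrinos.

\section{Dipole form-factors and the measure of sensitivity}
\label{sec:ff}

We adopt the conventions of Ref.~\cite{Korchin}. The vertices are
\begin{align}
\Gamma_\gamma^\mu&=-ieQ_\tau\Big\{\gamma^\mu+\frac{\sigma^{\mu\nu}q_\nu}{2m_\tau}(iA+\gamma_5B)\Big\},\nonumber\\
\Gamma_Z^\mu&=-i\frac{g_Z}{2}\Big\{\gamma^\mu(g_V-\gamma_5g_A)+\frac{\sigma^{\mu\nu}q_\nu}{2m_\tau}(iX+\gamma_5Y)\Big\},
\label{eq:vertices}
\end{align}
with real magnetic ($A,X$) and electric ($B,Y$) form-factors. The amplitudes are taken at tree level, and $A=B=X=Y=0$ is called the Standard Model (SM) point.

In the pair frame the $\tau^-$ moves along axis $\hat3$ with velocity $\beta$ and Lorentz factor $\gamma=m_{\tau\tau}/(2m_\tau)$. The beam direction and two vectors transverse to it are
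\begin{equation}
\hat k=(s,0,c),\qquad \vec e_\parallel=(c,0,-s),\qquad \vec e_\perp=(0,1,0),
\end{equation}
where $s=\sin\theta$ and $c=\cos\theta$. The spin-summed cross section is $d\sigma/d\Omega=\beta R_{44}/(16\pi^2m_{\tau\tau}^2)$. The decays enter through the polarimetric vectors $\vec h^\mp$, with the weight
\begin{align}
f&=\Tr\big[\varrho\,(1+\vec h^-\!\cdot\vec\sigma)\otimes(1+\vec h^+\!\cdot\vec\sigma)\big]\nonumber\\
&=1+\vec{\cal P}^-\!\cdot\vec h^-+\vec{\cal P}^+\!\cdot\vec h^++\sum_{i,j=1}^3r_{ij}h_i^-h_j^+ .
\end{align}
Here $\varrho$ is the spin density matrix, $\vec{\cal P}^\mp$ are the polarizations and $r$ is the $3\times3$ correlation matrix.

Let a dot denote the derivative with respect to a parameter $\xi$ of the production amplitude. Let $\langle\ldots\rangle$ be the uniform average over two unit vectors $\vec h^\mp$. The Fisher information per unit luminosity is
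\begin{equation}
\Sigma_\xi=\int\frac{\beta\,d\Omega}{16\pi^2m_{\tau\tau}^2}\,I_\xi,\qquad
I_\xi=\frac{\dot R_{44}^2}{R_{44}}+R_{44}F,\qquad
F=\Big\langle\frac{\dot f^2}{f}\Big\rangle .
\label{eq:info}
\end{equation}
The first term in $I_\xi$ comes from the rate, and $F$ is the spin information per pair. With luminosity ${\cal L}$, an unbiased estimate has error $\delta\xi\ge({\cal L}\Sigma_\xi)^{-1/2}$. Optimal observables reach this value in large samples~\cite{optimal}.

Unit vectors $\vec h^\mp$ describe fully reconstructed decays such as $\pi\nu$ and $\pi\pi^0\nu$. No channel does better. Indeed, the likelihood depends on a decay only through $\vec h$, which is isotropic for an unpolarized lepton. A vector with $|\vec h|<1$ is then equivalent to a unit vector reversed at random with probability $(1-|\vec h|)/2$. Such processing cannot increase the Fisher information. Neither can cuts, detector smearing or loss of the neutrinos.

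\section{Information in the spin correlations of the $\tau$ pair}
\label{sec:spin}

An ideal measurement on the two spins would give the quantum Fisher information~\cite{BC}
\begin{equation}
F_Q=\Tr(\varrho L^2),\qquad \dot\varrho=\tfrac12(L\varrho+\varrho L),\qquad L=L^\dagger .
\end{equation}
The standard inequality is $F\le F_Q$. For decays it can be replaced by
\begin{align}
F&\le\tfrac23F_Q &&\text{for every family }\varrho(\xi),\label{eq:23}\\
F&\le\tfrac13F_Q &&\text{if }\vec{\cal P}^\mp=0\text{ along the family},\label{eq:13}\\
F&\ge\tfrac13F_Q &&\text{if the states are pure}.\label{eq:pure}
\end{align}
None of these constants can be improved. Since $\xi$ may be any linear combination of couplings, the same relations hold for the information matrices. They count information per produced pair, so they do not conflict with the saturation per selected event found in Ref.~\cite{Ai}.

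\subsection{Pure states}

Let $\varrho=|\psi\rangle\langle\psi|$ and $\dot\varrho=|\phi\rangle\langle\psi|+|\psi\rangle\langle\phi|$ with $\langle\psi|\phi\rangle=0$. Then $F_Q=4\|\phi\|^2$. Separate rotations of the two spins do not change $F$, so we may take
\begin{equation}
\psi=a|\up\up\rangle+b|\dn\dn\rangle,\qquad
\phi=x\big(b|\up\up\rangle-a|\dn\dn\rangle\big)+y|\dn\up\rangle+y'|\up\dn\rangle,
\end{equation}
with $a\ge b\ge0$ and $a^2+b^2=1$.

In stereographic coordinates $z,w$ of $\vec h^-,\vec h^+$, these states become the polynomials $\psi=a+bzw$ and $\phi=x(b-azw)+yz+y'w$. The weight is $f=4|\psi|^2/[(1+|z|^2)(1+|w|^2)]$. Hence
\begin{gather}
F=\int d\mu\,\frac{(2\,{\rm Re}\,\bar\psi\phi)^2}{|\psi|^2}
=2\|\phi\|^2+2\,{\rm Re}\int d\mu\,\phi^2\,\frac{\bar\psi}{\psi},
\label{eq:stereo}\\
d\mu=\frac{2\,d^2z}{\pi(1+|z|^2)^3}\,\frac{2\,d^2w}{\pi(1+|w|^2)^3}.\nonumber
\end{gather}
The monomials $1,z,w,zw$ are orthonormal in this measure.

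The symmetry $(z,w)\to(e^{i\chi}z,e^{-i\chi}w)$ removes all terms of $\phi^2$ except those with $x^2$ and $yy'$. Put $t=|zw|^2$ and average over the phase of $zw$. To do so, expand $1/\psi$ in powers of $zw$ for $t<a^2/b^2$, and in inverse powers for $t>a^2/b^2$. The two cases combine into
\begin{align}
zw\,\bar\psi/\psi&\to ab\,\min(t/a^2,1/b^2),\nonumber\\
(b-azw)^2\,\bar\psi/\psi&\to b^2+a^2t-\min(t/a^2,1/b^2).
\end{align}
The integral of the minimum over $w$ is $|z|^2/(a^2+b^2|z|^2)$. With $|z|^2=(1-u)/(1+u)$ and $P=a^2-b^2$, the integral over $z$ becomes
\begin{equation}
H(P)=\int_0^1\frac{(1-u^2)\,du}{1-P^2u^2}=\frac{P-(1-P^2)\artanh P}{P^3}.
\label{eq:H}
\end{equation}
This gives the exact information of an arbitrary pure state,
\begin{equation}
F=\tfrac12F_Q+2\,{\rm Re}\Big[(1-H)\,x^2+\sqrt{1-P^2}\,H\,yy'\Big].
\label{eq:Fpure}
\end{equation}

The function $H$ is increasing and convex in $P^2$, with $H(0)=2/3$ and $H(1)=1$. Therefore
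\begin{equation}
0\le1-H\le\tfrac13,\qquad H\le\tfrac23\big(1+\tfrac12P^2\big)\le\tfrac23(1-P^2)^{-1/2}.
\end{equation}
The modulus of the bracket in Eq.~(\ref{eq:Fpure}) is thus at most $\frac13(|x|^2+2|yy'|)\le F_Q/12$. This proves Eqs.~(\ref{eq:23}) and (\ref{eq:pure}) for pure states.

Now let $a=b$. For real $x$ and $y=y'=0$ one finds $F=\frac23F_Q$. For a rotation of one spin, $\phi=i(\vec\omega\cdot\vec\sigma\otimes1)\psi$, one has $x^2+2yy'=-\|\phi\|^2$ and $F=\frac13F_Q$. These two examples show that all three constants are sharp.

\subsection{Mixed states}

We use a decomposition of the kind known from the convex-roof property of $F_Q$~\cite{roof}. The Hermitian matrix $\varrho^{1/2}L\varrho^{1/2}$ is traceless. Combine its four eigenvectors with a Hadamard matrix, whose entries are $\pm\frac12$. In the resulting orthonormal basis $\epsilon_k$, all its diagonal elements vanish.

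Define $\psi_k=\varrho^{1/2}\epsilon_k$ and $\phi_k=\frac12L\psi_k$. Then
\begin{gather}
\varrho=\sum_k|\psi_k\rangle\langle\psi_k|,\qquad
\dot\varrho=\sum_k\big(|\phi_k\rangle\langle\psi_k|+|\psi_k\rangle\langle\phi_k|\big),\nonumber\\
\langle\psi_k|\phi_k\rangle=0,\qquad 4\sum_k\|\phi_k\|^2=F_Q .
\end{gather}
Accordingly $f=\sum_kf_k$, and the Cauchy--Schwarz inequality gives $\dot f^2/f\le\sum_k\dot f_k^2/f_k$. Expression~(\ref{eq:stereo}) does not depend on the norm of $\psi$, so term $k$ contributes at most $\frac83\|\phi_k\|^2$. Summation proves Eq.~(\ref{eq:23}).

For Eq.~(\ref{eq:13}), write a spin amplitude as
\begin{equation}
\chi^\dagger\,(iM_0+\vec M\cdot\vec\sigma)\,\eta,\qquad M=(M_0,M_1,M_2,M_3).
\label{eq:magic}
\end{equation}
The two-spinor $\chi$ carries the $\tau^-$ spin, and $\eta$ carries the reversed $\tau^+$ spin. The components of $M$ are coordinates in the magic basis of Ref.~\cite{Hill}. For real $M$ the matrix in Eq.~(\ref{eq:magic}) is $i|M|$ times an element of $SU(2)$. The state is then maximally entangled, $\vec{\cal P}^\mp=0$, and
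\begin{equation}
|M|^2r_{ij}=(\vec M^2-M_0^2)\,\delta_{ij}-2M_iM_j+2M_0\,\epsilon_{ijk}M_k .
\label{eq:rij}
\end{equation}
A real variation orthogonal to $M$ is tangent to $SU(2)$, that is, it is a rotation of one spin.

Real symmetric matrices in this basis have no polarization. They form a ten-dimensional space, as do all Hermitian matrices without polarization, so the two spaces coincide. For an unpolarized family, $L$, $\psi_k$ and $\phi_k$ can therefore be chosen real. Term $k$ then contributes exactly $\frac43\|\phi_k\|^2$, which proves Eq.~(\ref{eq:13}).

\subsection{Exact information of an unpolarized pair}

If $\vec{\cal P}^\mp=0$, the four-dimensional average in Eq.~(\ref{eq:info}) reduces to
\begin{gather}
F=\int_0^1du\,K(u)\,\frac{\partial^2}{\partial\epsilon^2}
\det\big[1-u^2(r+\epsilon\dot r)(r+\epsilon\dot r)^T\big]^{-1/2}\Big|_{\epsilon=0},
\label{eq:single}\\
K(u)=\frac{(1+2u^2)\arccos u-3u\sqrt{1-u^2}}{4u^2}.\nonumber
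\end{gather}
To derive this, put $g=r_{ij}h_i^-h_j^+$. Odd powers of $g$ drop out, and
\begin{equation}
F=\sum_{n\ge1}\langle\dot g^2g^{2n-2}\rangle
=\sum_{n\ge1}\frac{\partial_\epsilon^2\langle(g+\epsilon\dot g)^{2n}\rangle|_{\epsilon=0}}{2n(2n-1)} .
\label{eq:series}
\end{equation}
The average over $\vec h^+$ gives $\langle g^{2n}\rangle=\langle|r^T\vec h^-|^{2n}\rangle/(2n+1)$. A three-dimensional Gaussian integral then gives
\begin{equation}
\det(1-u^2rr^T)^{-1/2}=\sum_{n\ge0}u^{2n}\,\frac{(2n+1)!!}{(2n)!!}\,(2n+1)\langle g^{2n}\rangle .
\end{equation}
Finally, $K(u)=\frac1{2u^2}\int_u^1(v-u)^2(1-v^2)^{-1/2}dv$ has the moments
\begin{equation}
\int_0^1K(u)\,u^{2n}du=\frac{(2n)!!}{(2n+1)!!}\,\frac1{(2n+1)\,2n\,(2n-1)} .
\end{equation}
All terms in Eq.~(\ref{eq:series}) are non-negative, so the sum and the integral may be interchanged. Equation~(\ref{eq:single}) follows.

\section{Results and discussion}
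\label{sec:results}

Both processes lead to the same pair of functions. Define
\begin{equation}
d=\frac{s^2}{1+c^2},\qquad \omega=\frac{2sc}{1+c^2},\qquad
f_\pm=1+h_3^-h_3^+\pm d\,(h_1^-h_1^+-h_2^-h_2^+),
\end{equation}
and
\begin{equation}
\Phi_C=\Big\langle\frac{(h_1^-h_3^++h_3^-h_1^+)^2}{f_+}\Big\rangle,\qquad
\Phi_P=\Big\langle\frac{(h_1^-+h_1^+)^2}{f_-}\Big\rangle .
\label{eq:Phidef}
\end{equation}
These averages are evaluated in Appendix~B. Put $T=\sqrt{1-d^2}$, $\lambda=-\ln T$ and
\begin{equation}
J=\frac1T\Big[\frac{\pi^2}{8}-\sum_{n\ {\rm odd}}\frac1{n^2}\Big(\frac{1-|c|}{1+|c|}\Big)^{2n}\Big].
\label{eq:J}
\end{equation}
Then
\begin{align}
T^2\Phi_P&=\Big(1-d-\frac{d^2}2\Big)J+d-\frac12+\Big(\frac1d-\frac12\Big)\lambda,\label{eq:PhiP}\\
T^2(1-d)\Phi_C&=-\Big(1+d+\frac{d^2}2-\frac{d^3}4\Big)J+\frac32+\frac{3d}4\nonumber\\
&\quad+\Big(\frac32+\frac d4+\frac1{2d}\Big)\lambda .\label{eq:PhiC}
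\end{align}
The angular integrals contain Catalan's constant $G=0.915966\ldots$:
\begin{align}
\kappa_\gamma&\equiv2\int_0^1(1-d)\,\Phi_C\,dc=1+\frac{11\pi}{32}+\frac{\pi^2}8-\frac{17\pi G}{16}\approx0.2562,\label{eq:kg}\\
\kappa_Z&\equiv3\int_0^1c^2d\;\Phi_P\,dc=\frac{17\pi}{32}-\frac56-\frac{3\pi G}{16}\approx0.2961 .\label{eq:kZ}
\end{align}

Rotating $\vec h^-$ and $\vec h^+$ about $\hat3$ by opposite right angles leaves $f_\pm$ unchanged. It turns the two expressions squared in Eq.~(\ref{eq:Phidef}) into $h_2^-h_3^+-h_3^-h_2^+$ and $h_2^--h_2^+$. The same functions will therefore describe the electric moments. At the SM point the magnetic-electric element of the information matrix vanishes, because its integrand is odd under $h_2^\mp\to-h_2^\mp$.

\subsection{Optimal sensitivity in the $\gamma\gamma\to\tau\tau$ process}

Let the photons have polarizations $\vec e_i=\vec e_\parallel\cos\varphi_i+\vec e_\perp\sin\varphi_i$. Other polarizations follow by linearity. As derived in Appendix~A, the amplitude is $-2e^2$ times expression~(\ref{eq:magic}), with
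\begin{align}
DM={}&v^{(1)}\cos(\varphi_2-\varphi_1)+v^{(2)}\sin(\varphi_2-\varphi_1)\nonumber\\
&+v^{(3)}\cos(\varphi_1+\varphi_2)+v^{(4)}\sin(\varphi_1+\varphi_2).
\label{eq:M}
\end{align}
Here $D=1-\beta^2c^2$ and
\begin{align}
v^{(1)}&=\big(-B/\gamma-\gamma DV,\ \ \beta scU,\ \ 0,\ \ \beta/\gamma-\beta\gamma s^2U\big),\nonumber\\
v^{(2)}&=\big((1+A)/\gamma+\gamma DU,\ \ \beta scV,\ \ 0,\ \ -\beta\gamma s^2V\big),\nonumber\\
v^{(3)}&=\beta s\,\big(\beta\gamma sB,\ \ -c(1+W),\ \ 0,\ \ s/\gamma+\gamma sW\big),\nonumber\\
v^{(4)}&=-\beta s\,\big(0,\ \ 0,\ \ 1+A+\tfrac12\gamma^2D(A^2+B^2),\ \ 0\big),
\label{eq:v}
\end{align}
with
\begin{equation}
U=A+\tfrac12(A^2-B^2),\qquad V=B(1+A),\qquad W=A+\tfrac12(A^2+B^2).
\end{equation}

The vector $M$ is real. Linearly polarized photons thus produce a maximally entangled pair for all $\beta$, $\theta$, $A$ and $B$. (A similar property of QED annihilation of transversely polarized $e^\pm$ beams was found in Ref.~\cite{Fang}.) Equations~(\ref{eq:13}) and (\ref{eq:pure}) now give $F=F_Q/3$ identically. Since $R_{44}=2e^4|M|^2$, the optimal information is
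\begin{equation}
I_\xi=\frac{8e^4}{3}\Big[|\dot M|^2+2\,\frac{(M\cdot\dot M)^2}{|M|^2}\Big],\qquad \xi=A,B .
\label{eq:Ilin}
\end{equation}

For unpolarized photons the four vectors add incoherently. Then $R_{44}=e^4\sum_k|v^{(k)}|^2/D^2$, and $R_{ij}=R_{44}r_{ij}$ is the corresponding sum of the right-hand sides of Eq.~(\ref{eq:rij}). This reproduces $R_{44}$ of Ref.~\cite{KRWgg} to all orders in $A$ and $B$, as well as the linear terms of $R_{12}$, $R_{13}$ and $R_{23}$ given there. Equation~(\ref{eq:single}) then yields the optimal information for any kinematics and any dipole moments.

At the SM point and for $\gamma\to\infty$, Eqs.~(\ref{eq:rij}) and (\ref{eq:v}) give $R_{44}\to e^4/d$, $f\to f_+$ and
\begin{equation}
\frac{\partial_Af}{\gamma}\to\omega\,(h_1^-h_3^++h_3^-h_1^+),\qquad
\frac{\partial_Bf}{\gamma}\to-\omega\,(h_2^-h_3^+-h_3^-h_2^+).
\label{eq:ggscore}
\end{equation}
Thus $I_{A,B}/\gamma^2\to2e^4(1-d)\Phi_C$, and
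\begin{equation}
\lim_{\gamma\to\infty}\Sigma_A=\lim_{\gamma\to\infty}\Sigma_B=\kappa_\gamma\,\frac{\pi\alpha^2}{m_\tau^2}\approx5.3\ {\rm nb}.
\label{eq:Sgg}
\end{equation}

The limit may be taken under both integrals. For fixed $sc\ne0$, the vectors $v^{(3)}$ and $v^{(4)}$ are orthogonal and stay away from zero. In suitably rotated axes this gives $f\ge{\rm const}\cdot(1+h_3^-h_3^+)$. Hence $\langle f^{-3/2}\rangle$ is bounded, and $1/f$ is uniformly integrable. In addition, each component of $\dot v^{(k)}$ is at most $2\gamma D$ in modulus. The Cauchy--Schwarz bound $I_\xi\le4e^4\sum_k|\dot v^{(k)}|^2/D^2$ then shows that $I_\xi/\gamma^2$ is bounded uniformly in $\theta$.

Three consequences are worth noting.

(i) The rate alone gives $I_B=0$ and $I_A=16e^4/\sum_k|v^{(k)}|^2\le16e^4/D$. Its contribution to $\Sigma_A$ falls as $\ln\gamma/\gamma^2$, whereas Eq.~(\ref{eq:Sgg}) is constant. At fixed angle, the ratio of spin to rate information on $A$ is asymptotically $\gamma^2s^2c^2\Phi_C/4$. At $\theta=\pi/3$, where $\Phi_C=0.322$, this expression reaches unity for $m_{\tau\tau}\approx30$~GeV. This is consistent with the dominance of the cross-section effect in the low-mass sample of Ref.~\cite{Korchin}.

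(ii) The polynomials in Eq.~(\ref{eq:ggscore}) can be used directly as observables. They collect the first term of the series~(\ref{eq:series}), which amounts to replacing $\Phi_C$ by $2/9$. This is $74\%$ of the optimum~(\ref{eq:Sgg}).

(iii) Suppose that $\varphi_1$ and $\varphi_2$ are uniformly distributed but known in each event. At large $\gamma$, the vector $M$ lies in the $(1,2)$ plane and $\dot M/\gamma$ lies in the $(0,3)$ plane. The mean of $|\dot M|^2/\gamma^2$ tends to $3/2$. Equation~(\ref{eq:Ilin}) then gives $\Sigma_{A,B}\to4\pi\alpha^2/m_\tau^2$. Knowledge of both polarization planes is therefore worth a factor $4/\kappa_\gamma=15.6$ in luminosity.

\subsection{Optimal sensitivity in the $q\bar q\to\tau\tau$ process}

We keep only $Z$ exchange. The rules of Appendix~A give, for $Z$ polarization $\vec e$ and up to a common factor,
\begin{align}
M=\big(&\beta\gamma Ye_3,\ \ (g_V+X)e_1+i\beta g_Ae_2,\nonumber\\
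&(g_V+X)e_2-i\beta g_Ae_1,\ \ (g_V/\gamma+\gamma X)e_3\big).
\label{eq:MZ}
\end{align}
In a $pp$ sample integrated over the pair rapidity, either proton supplies the quark with equal probability. The polarizations $\vec e_\parallel$ and $\vec e_\perp$ then add incoherently with equal weights, and the parton distributions cancel in $f$.

The vector coupling is small, $\delta=g_V/g_A\approx0.074$, and we first set it to zero. The production angle is then distributed as $\frac38(1+c^2)\,dc$. To first order in $X$ and $Y$, and exactly in $\beta$,
\begin{equation}
f=f_--\frac{2X}{\beta g_A}(h_3^-+h_3^+)-\frac{\gamma\omega}{g_A}\Big[\frac X\beta(h_1^-+h_1^+)-Y(h_2^--h_2^+)\Big].
\label{eq:fZ}
\end{equation}
The last term is the transverse polarization of Refs.~\cite{Bernabeu,Du}. It is odd under a rotation of both decays by $\pi$ about $\hat3$, while the other terms are even. The two parts therefore contribute separately. The information per event, averaged over $\theta$, is
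\begin{equation}
\bar F_Y=\kappa_Z\frac{\gamma^2}{g_A^2},\qquad
\bar F_X=\frac{\bar F_Y}{\beta^2}+\bar F_X^{\rm even},\qquad
\bar F_X^{\rm even}\le\frac{8}{3\beta^2g_A^2}.
\label{eq:FZ}
\end{equation}
The inequality follows from Eq.~(\ref{eq:23}). For the even part one can take $L=-(\sigma_3\otimes1+1\otimes\sigma_3)/(\beta g_A)$, so that $F_Q=4/(\beta g_A)^2$. At $\theta=\pi/2$ this process attains the constant $2/3$.

For $|g_A|=1/2$ and $\gamma=25.66$, Eq.~(\ref{eq:FZ}) gives $\bar F_Y=780$ and $\bar F_X^{\rm even}\le10.7$. The even part contains the elements $r_{tz}$, $r_{yy}$ and $r_{xy}$, to which the dipole effects are attributed in Ref.~\cite{Korchin}. Even with perfect reconstruction, it holds less than $1.4\%$ of the information on $X$. For $g_V=0$ it holds none on $Y$.

The vector coupling can be restored at leading order in $\gamma$. It multiplies the $\up\up$ and $\dn\dn$ amplitudes by $1\mp\delta$ and leaves the dipole amplitudes unchanged. Rescale the stereographic coordinates $z,w$ by $[(1+\delta)/(1-\delta)]^{1/2}$. The integrand of $F$ then takes its $g_V=0$ form, multiplied by
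\begin{equation}
\frac{(1-\delta^2)^3}{1+\delta^2}\,\big[(1+\delta h_3^-)(1+\delta h_3^+)\big]^{-3}.
\end{equation}
The $g_V=0$ integrand is even under $h_3^\mp\to-h_3^\mp$. After symmetrization, the last factor lies between $1$ and $\frac12[(1+\delta)^{-6}+(1-\delta)^{-6}]$. Hence the physical $g_V$ changes $\kappa_Z$ by a factor between $0.97$ and $1.10$.

As a check, take the normalization of Ref.~\cite{Du}, where the axial coupling is $0.600$. Equation~(\ref{eq:FZ}) gives $541$. Their numerical result for $e^+e^-$ collisions, which includes the vector couplings, is $549.7$.

\subsection{Observables built from pion momenta}

The optimum~(\ref{eq:FZ}) requires the $\tau$ rest frames, which are hard to reconstruct in $pp$ collisions. We now show that the factor $\gamma^2$ survives without them in the channel $\tau^\mp\to\rho^\mp\nu\to\pi^\mp\pi^0\nu$ used in Ref.~\cite{Korchin}. The $\rho$ decay plane serves as a transverse spin analyzer, as in Ref.~\cite{Bower}. Here each decay plane is referred to the beam, rather than to the other decay plane. We work at leading order in $1/\gamma$, with a narrow $\rho$ and no transverse momentum of the pair.

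At this order the $\rho$ directions coincide with the $\tau$ directions, and so determine the pair frame and $\theta$. Let $\vec n^\mp$ be the direction of the charged pion after a boost along the $\rho^\mp$ momentum to the $\rho^\mp$ rest frame. For $\vec n^-$, axis $\hat3$ is taken along the $\rho^-$ momentum. For $\vec n^+$, it is taken opposite to the $\rho^+$ momentum. Axis $\hat1$ lies in the plane containing the beam. We propose the observables
\begin{equation}
{\cal O}_X=\omega\,(n_1^-n_3^-+n_1^+n_3^+),\qquad
{\cal O}_Y=\omega\,(n_2^-n_3^--n_2^+n_3^+).
\label{eq:O}
\end{equation}

In the $\rho$ frame the $\tau$ has energy and momentum $E,p=(m_\tau^2\pm m_\rho^2)/(2m_\rho)$, and it moves along the neutrino direction $\hat\nu$. The polarimetric four-vector is $2(q\cdot p_\nu)q-q^2p_\nu$, where $q$ is the difference of the pion momenta~\cite{Tauola}. For a $\tau^\mp$ with spin vector $\vec S$, it gives a distribution proportional to
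\begin{equation}
m_\rho+2p\,(\vec n\cdot\hat\nu)^2\mp S_L\big[2E(\vec n\cdot\hat\nu)^2-m_\rho\big]\mp2m_\tau(\vec n\cdot\hat\nu)(\vec n\cdot\vec S_T),
\label{eq:rhodecay}
\end{equation}
where $L$ and $T$ refer to $\hat\nu$.

The reversed flight direction $\hat l=\mp\hat3$ transforms as a light ray. If $u=\hat\nu\cdot\hat l$ in the $\tau$ frame, then in the $\rho$ frame this cosine is $u'=(u+b)/(1+bu)$, with $b=p/E$. Average over $\vec n$ and over the azimuth of $\hat\nu$. Expression~(\ref{eq:rhodecay}), weighted with $n_in_3$ for $i=1,2$, gives
\begin{equation}
\frac{m_\tau S_i}{15}\Big[\frac{2(1-u^2)u'}{1+bu}+u(2u'^2-1)+u'\Big]=\frac{m_\tau S_i}{15}\,(3u'-u).
\end{equation}
Its spin-independent part gives $m_\rho+2p/3$ with weight $1$, and $m_\rho/15+2p(2+u'^2)/105$ with weight $n_i^2n_3^2$.

For uniform $u$, the means of $u'$ and $u'^2$ are $bH(b)$ and $2H(b)-1$, with $H$ from Eq.~(\ref{eq:H}). Hence $n_in_3$ has mean $kS_i$, and its variance for an unpolarized lepton is $V_0$, where
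\begin{align}
k&=\frac{3m_\tau m_\rho\,bH(b)}{5(m_\tau^2+2m_\rho^2)}=0.0961,\nonumber\\
V_0&=\frac{7m_\rho^2+(m_\tau^2-m_\rho^2)[1+2H(b)]}{35(m_\tau^2+2m_\rho^2)}=0.0693 .
\end{align}
The numbers correspond to $m_\tau=1.777$~GeV and $m_\rho=0.775$~GeV.

The event average of $\omega^2$ is $\overline{\omega^2}=5-3\pi/2$. Equation~(\ref{eq:fZ}) gives the slopes
\begin{equation}
-\partial_X\overline{{\cal O}_X}=\partial_Y\overline{{\cal O}_Y}=2k\,\overline{\omega^2}\,\gamma/g_A .
\end{equation}
At fixed $\theta$, both variances equal $2\omega^2(V_0-k^2d)\le2\omega^2V_0$. The information in either mean value, defined as the squared slope divided by the variance, therefore satisfies
\begin{equation}
\bar F[{\cal O}_{X,Y}]\ge(10-3\pi)\,\frac{k^2}{V_0}\,\frac{\gamma^2}{g_A^2}\approx0.0767\,\frac{\gamma^2}{g_A^2}\approx200 .
\label{eq:Fvis}
\end{equation}
This is $26\%$ of the optimum. It is about $19$ times the upper bound for the entire even part of $f$, although that bound allows perfect knowledge of the neutrinos.

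For the physical $g_V$, the slopes are divided by $1+\delta^2$. The longitudinal polarization raises the bound on the variance by at most a factor $1+2\delta/(1+\delta^2)$. The value $200$ then becomes $174$. With $N$ events in the $\rho\rho$ channel, the statistical errors satisfy
\begin{equation}
\delta X,\ \delta Y\le0.076/\sqrt N
\end{equation}
at this order, compared with the optimum of about $0.036/\sqrt N$.

\section{Summary}

The gain from $\tau$-pair spin effects, demonstrated by examples in Ref.~\cite{Korchin}, has been determined quantitatively. Decays deliver at most $2/3$ of the quantum Fisher information of the spin state, and at most $1/3$ for an unpolarized pair. These limits apply to any pair of independently decaying spin-1/2 particles, including top quarks and hyperons.

For $\gamma\gamma\to\tau\tau$, the optimal information is given at all energies and to all orders in the dipole moments by Eqs.~(\ref{eq:single}), (\ref{eq:v}) and (\ref{eq:Ilin}). Its high-energy limit is the constant~(\ref{eq:Sgg}). At the $Z$ peak the optimum is given by Eq.~(\ref{eq:FZ}), and the pion observables~(\ref{eq:O}) retain about a quarter of it.

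The results for the two processes are tree-level statistical statements about large samples. The values quoted at the SM point do not describe limits dominated by terms quadratic in the dipole moments. Backgrounds, acceptance, radiation and the $\rho$ width are not included, and no simulation was performed. These effects on the observables~(\ref{eq:O}) can be evaluated with the existing {\tt TauSpinner} weights.

\section*{Appendix A. Spin amplitudes}

Write the Dirac matrices as products of block Pauli matrices $\rho_a$ and spin matrices $\sigma_i$, with $\gamma^0=\rho_3$, $\gamma_5=\rho_1$ and $\gamma^0\vec\gamma=\rho_1\vec\sigma$. Put $\mu=1/\gamma$. The spinors $u$ and $v$ are $\sqrt{m_{\tau\tau}}\,\exp(-\frac i2\rho_2\sigma_3\arcsin\beta)$ acting on $(\chi,0)$ and $(0,\eta)$.

Then $u^\dagger Ov=m_{\tau\tau}\,\chi^\dagger[O]\,\eta$, where for any vector $\vec a$
\begin{gather}
[1]=0,\qquad[\rho_1]=\mu,\qquad[\rho_2]=-i,\qquad[\rho_3]=-\beta\sigma_3,\nonumber\\
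[\vec a\cdot\vec\sigma]=i\beta(a_1\sigma_2-a_2\sigma_1),\qquad[\rho_3\,\vec a\cdot\vec\sigma]=-\beta a_3,\nonumber\\
[\rho_1\,\vec a\cdot\vec\sigma]=a_1\sigma_1+a_2\sigma_2+\mu a_3\sigma_3,\nonumber\\
[\rho_2\,\vec a\cdot\vec\sigma]=-i(\mu a_1\sigma_1+\mu a_2\sigma_2+a_3\sigma_3).
\label{eq:rules}
\end{gather}
The $Z$ vertex corresponds to $O=\{g_V\rho_1-g_A+\gamma(X\rho_3+Y\rho_2)\rho_1\}\,\vec e\cdot\vec\sigma$, which gives Eq.~(\ref{eq:MZ}).

For two photons, define $N=\hat k\cdot\vec\sigma$, $E_i=\vec e_i\cdot\vec\sigma$ and
\begin{gather}
C=\tfrac12\gamma(A\rho_3+B\rho_2),\qquad C_2=\tfrac12\gamma^2\{(A^2-B^2)\rho_3+2AB\rho_2\},\nonumber\\
\Gamma=\rho_1+C(\rho_1+N).
\end{gather}
The two vertices, multiplied on the left by $-\gamma^0$ and stripped of $-ieQ_\tau$, are $\Gamma E_1$ and $E_2\Gamma$. The exchanged lepton has zero energy. The numerator of its propagator, multiplied on the right by $\gamma^0$, is $\frac12m_{\tau\tau}\{\rho_1(\beta\sigma_3-N)+\mu\rho_3\}$.

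Using $\sigma_3=cN-s\,\vec e_\parallel\cdot\vec\sigma$, the amplitude becomes $-e^2\chi^\dagger[O_t+O_u]\eta$, with
\begin{equation}
O_t=\Gamma\Big\{\rho_1N{\cal Z}+\frac{\mu\rho_3{\cal Z}-\beta s\rho_1{\cal T}}{1-\beta c}\Big\}\Gamma,
\end{equation}
where
\begin{align}
{\cal Z}&=E_1E_2=\cos(\varphi_2-\varphi_1)+iN\sin(\varphi_2-\varphi_1),\nonumber\\
{\cal T}&=E_1(\vec e_\parallel\cdot\vec\sigma)E_2=\{\vec e_\parallel\cos(\varphi_1+\varphi_2)+\vec e_\perp\sin(\varphi_1+\varphi_2)\}\cdot\vec\sigma .
\end{align}
The crossed term $O_u$ follows from $N\to-N$ and $\beta c\to-\beta c$ at fixed ${\cal T}$.

The matrix ${\cal Z}$ commutes with $N$, while ${\cal T}$ anticommutes with it. The required products are
\begin{align}
\Gamma\rho_1\Gamma&=\rho_1+2C(\rho_1+N),\nonumber\\
\Gamma\rho_3\Gamma&=C_3+C_4N,\nonumber\\
\Gamma\rho_1{\cal T}\Gamma&=\{\rho_1+2C\rho_1+2C^2(\rho_1-N)\}{\cal T},
\end{align}
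with $C_3=C_2-\rho_3-i\gamma B\rho_1$ and $C_4=(\gamma A+C_2)\rho_1$. Adding the two diagrams gives
\begin{align}
\tfrac12(O_t+O_u)={}&\Big\{2C+\frac\mu D(C_3+\beta c\,C_4N)\Big\}\cos(\varphi_2-\varphi_1)\nonumber\\
&+i\Big\{(1+2C)\rho_1+\frac\mu D(C_4+\beta c\,C_3N)\Big\}\sin(\varphi_2-\varphi_1)\nonumber\\
&-\frac{\beta s}D\big\{(1+2C+2C^2)\rho_1-2\beta c\,C^2N\big\}{\cal T}.
\end{align}
The rules~(\ref{eq:rules}), together with $D=s^2+\mu^2c^2$, turn this into Eqs.~(\ref{eq:M}) and (\ref{eq:v}).

\section*{Appendix B. Angular integrals}

Write $f_\pm=1+\vec v\cdot\vec h^+$. Then $v^2=d^2+T^2z^2$, where $z=h_3^-$. Define
\begin{equation}
L_0=\frac{\artanh v}{v},\qquad L_1=\frac{L_0-1}{v^2},\qquad L_2=\frac{3L_1-L_0}{v^2}.
\end{equation}
The averages of $1/f$, $h_i^+/f$ and $h_i^+h_j^+/f$ over $\vec h^+$ are $L_0$, $-v_iL_1$ and $\frac12(L_0-L_1)\delta_{ij}+\frac12L_2v_iv_j$. Therefore
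\begin{align}
\Phi_P&=\int_0^1dz\,(1-z^2)(L_0+d\,L_1),\nonumber\\
\Phi_C&=\int_0^1dz\,z^2\big[L_0-L_1+\tfrac12d(1+d)(1-z^2)L_2\big].
\end{align}

Substitution of $z^2=(v^2-d^2)/T^2$ reduces both expressions to four integrals over $0<z<1$:
\begin{gather}
\int L_0\,dz=J,\qquad\int v^2L_0\,dz=\frac{d^2J+1+\lambda}2,\nonumber\\
\int L_1\,dz=\frac\lambda{d^2},\qquad\int L_2\,dz=\frac{2\lambda-d^2}{d^4}.
\label{eq:four}
\end{gather}
To obtain them, put $d=1/\cosh y_0$ and $z=\sinh y/\sinh y_0$. Then $|c|=\tanh(y_0/2)$, $v=d\cosh y$, $dz/v=dy/T$, and
\begin{equation}
2\,\artanh v=\ln\coth\frac{y_0+y}2+\ln\coth\frac{y_0-y}2 .
\end{equation}
The first integral is $\Lambda/T$, with $\Lambda=\int_0^{y_0}\ln\coth y\,dy$. Expansion in $e^{-2y}$ gives Eq.~(\ref{eq:J}). For the other three, integrate by parts. For an odd function $g$,
\begin{equation}
\int_0^{y_0}g'(y)\,\artanh v\,dy=\lambda\,g(y_0)+\frac12\int_{-y_0}^{y_0}\frac{g(y)+g(y_0)}{\sinh(y+y_0)}\,dy .
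\end{equation}
For $g=\sinh2y$, $\tanh y$ and $\tanh^3y$, the denominator cancels and the integrals are elementary. This yields Eq.~(\ref{eq:four}), and hence Eqs.~(\ref{eq:PhiP}) and (\ref{eq:PhiC}).

For $0<c<1$ one has $\lambda=\ln[(1+c^2)/(2c)]$ and
\begin{align}
16(1-d)\Phi_C={}&-\frac\Lambda2\Big(\frac9{c^3}+\frac{17}c+3c+3c^3\Big)+\frac9{c^2}+12+3c^2\nonumber\\
&+\lambda\Big(\frac9{c^2}+4+3c^2+\frac{16}{1-c^2}\Big),\nonumber\\
16c^2d\;\Phi_P={}&\Lambda\Big(-\frac1c+7c-3c^3-3c^5\Big)+2(1-c^2)(1-3c^2)\nonumber\\
&+2\lambda(1+c^2)(1+3c^2).
\end{align}
All terms with $\Lambda$, except $\Lambda/c$, are integrated by parts using
\begin{equation}
\Lambda'(c)=\frac{2\lambda}{1-c^2},\qquad\lambda'(c)=-\frac{1-c^2}{c(1+c^2)},\qquad\Lambda|_{c=1}=\frac{\pi^2}8 .
\end{equation}
The integrals of $\lambda$, $c^2\lambda$ and $c^4\lambda$ are $\frac\pi2-1$, $\frac59-\frac\pi6$ and $\frac\pi{10}-\frac{23}{75}$. The divergences at $c=0$ cancel. With $Z_0=\int_0^1\Lambda\,dc/c$, the two expressions integrate to
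\begin{equation}
8+\frac{11\pi}4+\pi^2-\frac{17}2Z_0\qquad\text{and}\qquad\frac{17\pi}6-\frac{40}9-Z_0 .
\end{equation}

It remains to find $Z_0$. The cosine transform of $\ln\coth(ay)$ is $\frac\pi{2\nu}\tanh\frac{\pi\nu}{4a}$. Integration by parts and Parseval's identity give
\begin{equation}
Z_0=\int_0^\infty\ln\coth y\;\ln\coth\frac y2\,dy=\frac{\pi^2}4\int_0^\infty\frac{1-{\rm sech}\,x}{x^2}\,dx=\pi G .
\end{equation}
The last step uses the partial-fraction series of ${\rm sech}\,x$. Equations~(\ref{eq:kg}) and (\ref{eq:kZ}) follow.

\begin{thebibliography}{99}

\bibitem{ATLAS} ATLAS Collaboration, arXiv:2605.04584.

\bibitem{CMS} CMS Collaboration, arXiv:2607.20148.

\bibitem{ALEPH} ALEPH Collaboration, Eur. Phys. J. C {\bf 30}, 291 (2003).

\bibitem{Banerjee} Sw.~Banerjee, A.~Yu.~Korchin, E.~Richter-Was, Z.~Was, arXiv:2307.03526.

\bibitem{KRWgg} A.~Yu.~Korchin, E.~Richter-Was, Z.~Was, arXiv:2506.15213.

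\bibitem{KRWqq} A.~Yu.~Korchin, E.~Richter-Was, Z.~Was, arXiv:2512.22971.

\bibitem{Korchin} A.~Yu.~Korchin, arXiv:2602.23839.

\bibitem{Bernabeu} J.~Bernab\'eu, G.~A.~Gonz\'alez-Sprinberg, M.~Tung, J.~Vidal, Nucl. Phys. B {\bf 436}, 474 (1995); J.~Vidal, J.~Bernab\'eu, G.~A.~Gonz\'alez-Sprinberg, arXiv:hep-ph/9812373.

\bibitem{LoChiatto} P.~Lo~Chiatto, arXiv:2408.04553.

\bibitem{KorchinWas} A.~Yu.~Korchin, Z.~Was, arXiv:2610.30325.

\bibitem{Du} X.-Y.~Du, Z.-Y.~Zou, X.-G.~He, K.~Xie, arXiv:2609.18892.

\bibitem{Bhide} K.~Bhide, V.~Lang, arXiv:2410.23070.

\bibitem{Shao} D.~Y.~Shao {\it et al.}, arXiv:2506.15245.

\bibitem{Guo} Y.-C.~Guo, P.-C.~Lu, Z.-G.~Si, arXiv:2612.24458.

\bibitem{Ai} T.~Ai, Q.~Bi, Y.~He, J.~Liu, X.-P.~Wang, Phys. Rev. Lett. {\bf 135}, 241804 (2025), arXiv:2506.10673.

\bibitem{optimal} D.~Atwood, A.~Soni, Phys. Rev. D {\bf 45}, 2405 (1992); M.~Davier, L.~Duflot, F.~Le~Diberder, A.~Roug\'e, Phys. Lett. B {\bf 306}, 411 (1993); M.~Diehl, O.~Nachtmann, Z. Phys. C {\bf 62}, 397 (1994).

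\bibitem{BC} S.~L.~Braunstein, C.~M.~Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).

\bibitem{roof} G.~T\'oth, D.~Petz, Phys. Rev. A {\bf 87}, 032324 (2013); S.~Yu, arXiv:1302.5311.

\bibitem{Hill} S.~Hill, W.~K.~Wootters, Phys. Rev. Lett. {\bf 78}, 5022 (1997).

\bibitem{Fang} Y.-J.~Fang, A.~Bhoonah, K.~Cheng, T.~Han, Y.~Liu, H.~Zhang, arXiv:2604.11887.

\bibitem{Bower} G.~R.~Bower, T.~Pierzcha{\l}a, Z.~Was, M.~Worek, Phys. Lett. B {\bf 543}, 227 (2002).

\bibitem{Tauola} S.~Jadach, J.~H.~K\"uhn, Z.~Was, Comput. Phys. Commun. {\bf 64}, 275 (1991).

\end{thebibliography}

\end{document}
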